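# Short proofs of the characterisation theorems for temporal path queries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fortin, Konev, Ryzhikov, Savateev, Wolter and Zakharyaschev proved two main theorems on characterising LTL path queries by examples. A next/eventually query is characterisable exactly when it is *safe*, and is then polynomially characterisable. Every *peerless* until query is polynomially characterisable. We give short, self-contained proofs of both. The first uses one negative example to recover each non-initial block of the query. The second is an induction on left quotients. It covers a larger class of queries, and it shows that two positive examples suffice for peerless ones.

## 1. Introduction

### Definitions and theorems

A *letter* is a finite set of atoms, also read as their conjunction. A data instance, or *word*, is a finite sequence of letters, regarded as padded with infinitely many $\emptyset$. Positions start at $0$, and queries are evaluated there.

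The operators $\bigcirc$, $\Diamond$ and $\Diamond_r$ mean "next", "strictly later" and "now or later". The formula $\lambda\,\mathsf U\,\varphi$ holds at $t$ if $\varphi$ holds at some $t'>t$ and $\lambda$ holds everywhere strictly between $t$ and $t'$. The *path queries* are

$$\rho_0\wedge o_1(\rho_1\wedge o_2(\rho_2\wedge\dots\wedge o_n\rho_n)),\tag{1}$$

$$\rho_0\wedge(\lambda_1\,\mathsf U\,(\rho_1\wedge(\lambda_2\,\mathsf U\,(\dots(\lambda_n\,\mathsf U\,\rho_n)\dots)))),\tag{2}$$

where each $\rho_i$ is a letter and each $\lambda_i$ is a letter or $\bot$.

The classes $\mathcal Q_p[\bigcirc,\Diamond_r]$ and $\mathcal Q_p[\bigcirc,\Diamond]$ consist of the queries (1) with the indicated operators $o_i$. The first includes the second, since $\Diamond=\bigcirc\Diamond_r$. The class $\mathcal Q_p^\sigma[\mathsf U]$ consists of the queries (2) over a finite set $\sigma$ of atoms.

A query (2) is *peerless* if each $\lambda_i$ is $\bot$ or is $\subseteq$-incomparable with $\rho_i$. *Safety* of a query (1) is defined in §2.1. The basic unsafe query is $\Diamond_r(A\wedge B)$.

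A finite set $T$ of words *characterises* $q$ within a class if every query of the class that agrees with $q$ on $T$ is equivalent to $q$. The words of $T$ that satisfy $q$ are its *positive* examples, and the others are *negative*. The size of $T$ counts both positions and atom occurrences.

**Theorem A.**

(i) A query $q\in\mathcal Q_p[\bigcirc,\Diamond_r]$ is characterisable within this class if and only if it is safe.

(ii) In that case a set of size $O(|q|^3)$ characterises it.

(iii) Every $q\in\mathcal Q_p[\bigcirc,\Diamond_r]$ of size at most $n$ is characterised, among the queries of this class of size at most $n$, by a set of size $O(n^3)$.

(iv) Every $q\in\mathcal Q_p[\bigcirc,\Diamond]$ is characterised within $\mathcal Q_p[\bigcirc,\Diamond]$ by a set of size $O(|q|^3)$.

**Theorem B.** Let $q\in\mathcal Q_p^\sigma[\mathsf U]$, and suppose that for every $i$ either $\lambda_i=\bot$ or $\lambda_i\not\subseteq\rho_i$. Then $q$ is characterised within $\mathcal Q_p^\sigma[\mathsf U]$ by $O(|q|\,|\sigma|^2)$ words of length $O(|q|^2)$. If $q$ is peerless, at most two of them are positive.

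### Previous work

Theorem A, with unspecified polynomials, is Theorem 8 of Fortin et al. [1]. Polynomial characterisability of peerless queries is their Theorem 14. They call these their first and second main results, so we prove both.

Jung, Ryzhikov, Wolter and Zakharyaschev [2] transfer both results to ontology-mediated queries, building on the techniques of [1]. In [3] they give another route to part (iv), through strengthening and weakening frontiers, but do not treat $\Diamond_r$ or $\mathsf U$. Ten Cate, Fisman, Ohayon and Sestic [4] classify the operator-restricted fragments of LTL that have finite characterisations, and refer to [1] for path queries. We know of no proof of either full theorem simpler than the one in [1].

### What is new

For Theorem A, the proof in [1] builds negative examples by five editing rules, with a sixth for part (iii). It then analyses five ways in which a homomorphism can identify variables. We replace a block by a repeated list of its one-atom weakenings. This one example forces a competing query to contain the whole block, so the case analysis disappears. One lemma gives all the positive statements, and the same example proves that safety is necessary.

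For peerless queries, the proof in [1] uses minimal queries, subsumption, matching pairs, quadratically many positive examples and a nested descent argument. We need none of these. We allow the competing query one extra star in front, after which a two-case induction goes through. Both the weaker hypothesis in Theorem B and the bound of two positive examples are new.

Several ingredients come from [1]:

- In §2: the normal form, the spaced-out word $W$, the gap tests and the pigeonhole argument. Our repeated list extends their sixth rule, which they apply only to one-letter blocks.
- In §3: the tests that determine the $\rho_i$, the letters omitting two atoms, and the idea of selecting short witnesses.

Left quotients of regular expressions go back to Brzozowski [6]. The proofs of Theorems A and B use no outside result.

## 2. Next and eventually

### 2.1 Blocks

A query (1) asks for times $t_0=0,t_1,\dots,t_n$ at which $\rho_0,\dots,\rho_n$ hold. Keep only $t_0$ and the $t_i$ with $\rho_i\ne\emptyset$. The distance between consecutive kept times is then either prescribed exactly or bounded from below. Cutting at the constraints of the second kind, we write the query as

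$$q=(w_0,g_1,w_1,\dots,g_m,w_m).$$

The *blocks* $w_i$ are sequences of one or more letters, and the *gaps* $g_i\ge0$ are integers. The first and last letters of each block are nonempty, except possibly for the letter at time $0$. Conversely, every such sequence describes a query, since a gap $g$ is expressed by $\bigcirc^g\Diamond_r$.

To *place* a block in a word is to align it with an interval that contains it letter by letter. A *match* of $q$ places $w_0$ at position $0$ and starts each further $w_i$ at distance at least $g_i$ after the last position of $w_{i-1}$. At distance $0$ the two blocks share a position. A word satisfies $q$ exactly when it has a match.

A one-letter block $w_i$ with $i\ge1$ is *redundant* if

- $g_i=0$ and $w_i$ is contained in the last letter of $w_{i-1}$, or
- $i<m$, $g_{i+1}=0$ and $w_i$ is contained in the first letter of $w_{i+1}$.

Deleting such a block together with that zero gap preserves equivalence. So every query can be made *normal*, that is, free of redundant blocks. This is the normal form (n1)–(n4) of [1].

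A *lone conjunct* is a one-letter block $w_i$, $i\ge1$, that is the union of two proper subsets. Equivalently, it has at least two atoms. A query is *safe* if it is equivalent to a normal query without lone conjuncts.

### 2.2 The examples

Fix a normal $q$ as above. Let $V$ be the word obtained by laying out its blocks at distances exactly $g_1,\dots,g_m$, taking unions at shared positions. Let $\ell$ be the length of $V$, and put

$$z=\emptyset^\ell,\qquad W=w_0\,z\,w_1\,z\cdots z\,w_m .$$

In a word assembled with the separator $z$, we call the separated parts *pieces*.

Let $\partial w$ be the set of sequences obtained from $w$ by deleting one atom from one letter. They all have the length of $w$. For $N\geq 1$, the set $T_N$ consists of the following words.

1. The words $V$ and $W$. Both satisfy $q$.
2. The words $uzW$ for $u\in\partial w_0$. None satisfies $q$, because $w_0$ cannot be placed at $0$.
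3. For each $i\ge1$, the word $B_{i,N}$ obtained from $W$ by replacing the piece $w_i$ with $N$ *rounds*. Each round lists all members of $\partial w_i$, and all the new pieces are separated by $z$.
4. For each $i\ge1$ and each nonnegative $d\in\{g_i-1,g_i\}$, the word $G_{i,d}$ obtained from $W$ by changing the distance between $w_{i-1}$ and $w_i$ to $d$.

For example, if $w_i=\{A\}\{C\}$, then a round is $\emptyset\{C\}\,z\,\{A\}\emptyset$.

Call a query *short* if all its block lengths and gaps are at most $\ell$. Every query that holds in $V$ is short, because its match must end inside $V$.

We use two observations about matching a short normal query, or a run of its consecutive blocks, in a word made of pieces.

**(O1)** *Every block lies within one piece.* Each end of the block is at position $0$ or on a nonempty letter, and the block is too short to cross $z$.

**(O2)** *If a block equals the piece in which it lies, then the next block lies in a later piece. If that piece is not the first, then the previous block lies in an earlier piece.* Otherwise the neighbour would be a single letter on an end position of the piece, with gap $0$, and so would be redundant.

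**Lemma 1.** Let $p=(w_0,h_1,w_1,\dots,h_m,w_m)$ be a short normal query with the same blocks as $q$, and let $i\ge1$. Then $B_{i,N}\not\models p$. Moreover, $G_{i,d}\models p$ if and only if $d\ge h_i$.

*Proof.* Number the pieces of $W$ from $0$ to $m$. By (O2), induction from the left and from the right gives:

- in any match of the run $w_0,\dots,w_j$ in $W$, the block $w_j$ lies in a piece numbered at least $j$;
- in any match of the run $w_j,\dots,w_m$ in $W$, with $j\ge1$, the block $w_j$ lies in a piece numbered at most $j$.

Before and after its rounds, $B_{i,N}$ coincides with $W$. So a match of $p$ would have to place $w_i$ inside a member of $\partial w_i$, which is impossible.

In $G_{i,d}$, let the copy of $w_{i-1}$ end at position $b$. Strictly before $b$ and strictly after $b+d$, the word coincides with the corresponding parts of $W$. So in any match, $w_{i-1}$ ends no earlier than $b$ and $w_i$ starts no later than $b+d$. Hence $h_i\le d$. Conversely, if $h_i\le d$, then placing each block on its own copy is a match. ∎

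**Lemma 2.** Let $N\ge2\ell$, and let $q'$ be a normal query that agrees with $q$ on $T_N$. If $q'$ has at most $N$ blocks, or if $q$ has no lone conjunct, then $q'=q$.

*Proof.* Since $q'$ holds in $V$ and $W$, it is short and has a match in $W$. Fix one.

Call a set of blocks of $q'$ lying in the piece $w_i$ *deficient* if some atom occurrence of $w_i$ is needed by none of them. Such a set can be moved, with unchanged offsets, into a member of $\partial w_i$.

*The first block of $q'$ is $w_0$.* Otherwise it has a smaller letter somewhere, or it misses the nonempty last letter of $w_0$. Either way it can be moved into some $u\in\partial w_0$. Leaving the other blocks in $W$ gives a match in the negative example $uzW$, a contradiction.

*For $i\ge1$, some block of $q'$ in the piece $w_i$ equals $w_i$.* Suppose not. Since both ends of $w_i$ are nonempty, each block in this piece is deficient on its own. We divide these blocks into at most $N$ deficient groups of consecutive blocks.

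If $q'$ has at most $N$ blocks, take singletons. Otherwise $q$ has no lone conjunct. Group together the one-letter blocks that occupy the same position, and let each longer block form its own group. There are at most $\ell$ groups of each kind, since the longer blocks start at different positions. A group of one-letter blocks is deficient: either $w_i$ has two different ends and the group misses one, or $w_i$ is a single letter that is not a union of proper subsets.

Now move the $t$-th group into the $t$-th round of $B_{i,N}$, and keep all other blocks in their pieces. Two consecutive blocks either keep their distance or land, in the right order, at distance greater than $\ell$. So $B_{i,N}\models q'$. But $B_{i,N}\not\models q$ by Lemma 1, a contradiction.

By (O2), each piece therefore holds exactly one block of $q'$, and that block equals the piece. Thus $q'$ and $q$ have the same blocks. By Lemma 1, agreement on the words $G_{i,d}$ gives them the same gaps. ∎

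### 2.3 Proof of Theorem A

Let $q$ have size at most $n$, and put it in normal form. Then $\ell$, $m$ and $\sum_i|\partial w_i|$ are $O(n)$. So $T_N$ has $O(n)$ words, each of size $O(n^2)$ apart from the rounds. The rounds contribute $O(Nn)$ pieces and separators in total, each of size $O(n)$. Hence $T_N$ has size $O(n^3)$ whenever $N=O(n)$.

Apply Lemma 2 to the normal form of a competing query.

- If $q$ has no lone conjunct, then $T_{2\ell}$ characterises $q$ within $\mathcal Q_p[\bigcirc,\Diamond_r]$.
- A competitor of size at most $n$ has at most $n+1$ blocks. Taking $N=\max(2\ell,n+1)$ proves (iii).
- A competitor in $\mathcal Q_p[\bigcirc,\Diamond]$ has only positive gaps. If it holds in $V$, it has at most $\ell$ blocks. Taking $N=2\ell$ proves (iv).

Now suppose that $q$ has a lone conjunct $w_i=\tau\cup\tau'$, with $\tau,\tau'\subsetneq w_i$. Form $q_N$ by replacing $w_i$ with the $2N$ one-letter blocks $\tau,\tau',\dots,\tau,\tau'$, separated by zero gaps. Clearly $q$ entails $q_N$.

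In a match of $q_N$ in a word of length at most $N$, two adjacent new blocks share a position. That position contains $w_i$, so the word satisfies $q$. Thus $q$ and $q_N$ agree on all words of length at most $N$.

However, $B_{i,2N}$ satisfies $q_N$, using one round for each new block, and it does not satisfy $q$ by Lemma 1. Since $N$ is arbitrary, no finite set characterises $q$.

So a normal query is characterisable exactly when it has no lone conjunct, and then by a set of size $O(n^3)$. Characterisability is invariant under equivalence, so (i) and (ii) follow. ∎

## 3. Until

### 3.1 Queries as languages

In this section letters are subsets of $\sigma$, and $\Omega$ is the set of all words. A *guard* is a letter or $\bot$. We extend $\subseteq$ to guards by putting $\bot$ strictly above every letter. A guard $\gamma$ acts on a language $K\subseteq\Omega$ by

$$\gamma K=\{xw: x\text{ a letter},\ x\supseteq\gamma,\ w\in K\},\qquad \gamma^*K=K\cup\gamma K\cup\gamma\gamma K\cup\cdots .$$

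We say that $\gamma$ *consumes* the letter $x$. Note that $\bot^*K=K$. A letter written in front of a single word means ordinary concatenation.

The query (2) defines the language $\bot^*\rho_0\lambda_1^*\rho_1\cdots\lambda_n^*\rho_n\Omega$. Because words are padded, a final pair $\lambda_n^*\rho_n$ with $\rho_n=\emptyset$ can be dropped. After renumbering, every query therefore defines a language

$$L=\lambda_1^*\rho_1\cdots\lambda_n^*\rho_n\Omega,\qquad\text{with } n=0\text{ or }\rho_n\ne\emptyset.\tag{3}$$

Its *skeleton* is the word $s=\rho_1\cdots\rho_n$. The hypothesis of Theorem B now reads $\lambda_i\not\subseteq\rho_i$ for all $i$.

We use three identities.

- **(I1)** If $\gamma\subseteq\delta$, then $\gamma^*\delta^*K=\delta^*\gamma^*K=\gamma^*K$.
- **(I2)** $\rho^*\rho K=\rho\rho^*K$.
- **(I3)** If $\gamma\supseteq\rho$ and $\rho K\subseteq J\subseteq K$, then $\gamma^*J=J$.

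The first two are immediate. The third holds because $\gamma J\subseteq\rho K\subseteq J$.

**Lemma 3.** Let $J$ and $K$ have the form (3), each with at most $n$ unstarred guards. If $J\not\subseteq K$, then $J\setminus K$ contains a word of length at most $n(n+2)$.

*Proof.* The language $K$ is closed under enlarging letters. So $J\setminus K$ contains a word $\lambda_1^{k_1}\rho_1\lambda_2^{k_2}\rho_2\cdots$ spelled with the guards of $J$. Choose one with $\sum k_i$ least.

Suppose $k_i>n+1$. Lowering $k_i$ by one gives a word of $K$. One of the more than $n$ remaining copies of $\lambda_i$ is consumed by a star of $K$ or falls in its final $\Omega$. Duplicating that copy keeps the word in $K$, a contradiction. So every $k_i\le n+1$. ∎

### 3.2 The induction

Let $L$ be as in (3), with $\lambda_i\not\subseteq\rho_i$ for all $i$. We define a set $T(L)$ recursively. For $n=0$, it contains only the empty word. For $n>0$, write $L=\lambda^*\rho K$ by splitting off the first pair, and put

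$$p=\begin{cases}\rho&\text{if }\rho\subsetneq\lambda\quad(\text{this includes }\lambda=\bot),\\ \lambda\rho&\text{if }\lambda\text{ and }\rho\text{ are incomparable.}\end{cases}$$

For each $J\in\{\rho K,L\}$ with $J\not\subseteq K$, choose a shortest word $w_J\in J\setminus K$. Then $T(L)$ consists of:

- **(T1)** the words $pt$ for $t\in T(K)$;
- **(T2)** those words $xs$ and $xw_J$ that are not in $L$, where $s$ is the skeleton of $L$ and $x$ ranges over the letters omitting at most two atoms of $\sigma$;
- **(T3)** the word $\lambda w_{\rho K}$, if $\rho\subsetneq\lambda\ne\bot$ and $w_{\rho K}$ exists.

By induction, (T1) contains a word of $L$. For peerless queries, (T3) never applies.

The next lemma allows the competitor an extra leading star $\alpha^*$. This makes room for a star that slides past $\rho$ by (I2).

**Lemma 4.** Let $R=\alpha^*\mu_1^*\rho_1\cdots\mu_n^*\rho_n\Omega$, where $\alpha,\mu_1,\dots,\mu_n$ are arbitrary guards. If $R$ agrees with $L$ on $T(L)$, then $R=L$.

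*Proof.* We use induction on $n$. For $n=0$, both languages are $\Omega$. Otherwise write

$$L=\lambda^*\rho K,\qquad R=\alpha^*\mu^*\rho M .$$

The induction hypothesis applies to both $M$ and $\rho^*M$ as competitors of $K$. The negative examples (T2) give two facts.

**(a)** *Each of $\alpha,\mu$ contains $\lambda$ or contains $\rho$.* Otherwise enlarge that guard to a letter $x$ that omits at most two atoms and still contains neither. Then $xs\in R\setminus L$, contradicting agreement on (T2).

**(b)** *Let $J\in\{\rho K,L\}$. If $\gamma J\subseteq R$ for some guard $\gamma\not\supseteq\lambda$, then $J\subseteq K$.* Otherwise $w_J$ exists. Enlarge $\gamma$ to a letter $x\not\supseteq\lambda$ that omits at most one atom. Then $xw_J\in R$. But $xw_J\notin L$, because $x\not\supseteq\lambda$ and $w_J\notin K$. This again contradicts agreement on (T2).

**Case 1: $\rho\subsetneq\lambda$.** By (a), both $\alpha$ and $\mu$ contain $\rho$. If one of them equals $\rho$, then $R=\rho\rho^*M$ by (I1) and (I2). So, writing $\bot^*$ for an absent star, we always have

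$$R=\beta^*\gamma^*\rho R',\qquad \beta,\gamma\supsetneq\rho,\qquad R'\in\{M,\rho^*M\}.$$

None of $\beta,\gamma,\lambda$ can consume the letter $\rho$. Hence $\rho t\in R$ iff $t\in R'$, and $\rho t\in L$ iff $t\in K$. By (T1) and induction, $R'=K$.

If $\rho K\subseteq K$, then (I3) gives $R=\rho K=L$.

Otherwise (b) gives $\beta,\gamma\supseteq\lambda$. By (I1), it remains to show that one of them equals $\lambda$. This is clear if $\lambda=\bot$. If $\lambda\ne\bot$, the word $\lambda w_{\rho K}$ of (T3) lies in $L$, hence in $R$. Since $w_{\rho K}\notin K$, its first letter $\lambda$ is consumed by $\beta$ or $\gamma$. That guard equals $\lambda$.

**Case 2: $\lambda$ and $\rho$ are incomparable.** By (T1), $R$ contains a word beginning with the letter $\lambda$. The guard $\rho$ cannot consume this letter, so one of $\alpha,\mu$ is contained in $\lambda$. By (a), it equals $\lambda$. Again by (a), the other one contains $\rho$ or is absorbed into $\lambda^*$ by (I1).

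Thus $R=\beta^*\lambda^*\gamma^*\rho M$ with $\beta,\gamma\supseteq\rho$, where an absent star is again $\bot^*$. If $\gamma=\rho$, apply (I2) and reset $\gamma$ to $\bot$. We obtain

$$R=\beta^*\lambda^*\gamma^*\rho R',\qquad \beta\supseteq\rho,\quad\gamma\supsetneq\rho,\qquad R'\in\{M,\rho^*M\}.$$

In a word $\lambda\rho t$, the first letter can be consumed only by $\lambda^*$, and the second then only by the unstarred $\rho$. Hence $\lambda\rho t\in R$ iff $t\in R'$. Likewise $\lambda\rho t\in L$ iff $t\in K$. By (T1) and induction, $R'=K$.

We can now delete $\gamma^*$: use (I1) if $\gamma\supseteq\lambda$, and otherwise use (b) and (I3) with $J=\rho K$. This leaves $R=\beta^*L$. We delete $\beta^*$ in the same way, with $J=L$. So $R=L$. ∎

### 3.3 Proof of Theorem B

Let $q$ define $L$ as in (3), with skeleton $s$. Since the last letter of $s$ is nonempty, $L$ has no word shorter than $s$. A word of length $n$ lies in $L$ exactly when it contains $s$ letter by letter. The same holds for every language of the form (3) and its own skeleton.

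Take $T(L)$ together with the positive example $s$ and the negative examples

$$\sigma^{i-1}(\sigma\setminus\{A\})\,\sigma^{n-i}\qquad(1\le i\le n,\ A\in\rho_i).\tag{4}$$

Suppose that $R=\mu_1^*\tau_1\cdots\mu_k^*\tau_k\Omega$, of the form (3), agrees with $L$ on these words. From $s\in R$ we get $k\le n$. If $k<n$, then $R$ contains the words (4) with $i=n$. So $k=n$. Now $s\in R$ gives $\tau_i\subseteq\rho_i$, and the words (4) give $\rho_i\subseteq\tau_i$. Lemma 4 with $\alpha=\bot$ yields $R=L$.

Each of the $n$ levels of the recursion adds $O(|\sigma|^2)$ words, of length $O(n^2)$ by Lemma 3. It also lengthens the earlier words by at most two letters. This gives the stated bounds.

If $q$ is peerless, then (T3) is absent, (T2) is negative, and $pt\in L$ iff $t\in K$. So the only positive examples are

$$\rho_1\cdots\rho_n\qquad\text{and}\qquad\lambda_1\rho_1\cdots\lambda_n\rho_n,$$

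with every $\bot$ omitted. ∎

One positive example does not suffice in general. If $w$ satisfies $A\,\mathsf U\,B$, then the $\bigcirc$-query that spells out $w$ accepts $w$ and is strictly stronger than $A\,\mathsf U\,B$. No negative example can exclude it.

## 4. Remarks

**Description-logic letters.** Section 2 also proves the version of Theorem A in which the $\rho_i$ are $\bot$-free $\mathcal{ELI}$-queries [1, Theorem 27], with polynomial bounds.

As in [1], this needs one atemporal theorem of ten Cate and Dalmau [5]. For each $\mathcal{ELI}$-query $\rho$ one can compute in polynomial time a *frontier*: a set of strictly weaker $\mathcal{ELI}$-queries such that every strictly weaker $\mathcal{ELI}$-query is entailed by one of them.

Read "letter" as "$\mathcal{ELI}$-query up to equivalence", $\tau\subseteq\rho$ as $\rho\models\tau$, union as conjunction and $\emptyset$ as $\top$. In examples, realise each letter by its canonical database, with a common root. Define $\partial w$ by replacing one letter of $w$ with a member of its frontier. Call a set of blocks deficient if, at some position of the piece, their conjunction is strictly weaker than the letter there. The arguments of §2 then apply unchanged.

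**Scope.** We do not revisit the other results of [1] on branching queries, two-dimensional queries and learning. We also do not settle their question whether all of $\mathcal Q_p^\sigma[\mathsf U]$ is polynomially characterisable. By Theorem B, only queries with $\lambda_i\subseteq\rho_i$ for some $i$ remain.
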